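\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the symplectic mean curvature flow]
{A short proof of convergence of the pinched symplectic mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed symplectic surface immersed in ${\bf CP}^2$, with holomorphic sectional curvature $k>0$. We give a short proof that its mean curvature flow exists for all time and converges smoothly to a holomorphic curve if $|A|^2\leq\frac23|H|^2+(2\cos\alpha-1)k$ and $\cos\alpha>\frac12$. Each of the two pinching conditions of Han and Li implies this one, so their theorem follows.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\overline g,J)$ be a K\"ahler surface with K\"ahler form $\omega(X,Y)=\overline g(JX,Y)$, and let $\Sigma$ be a closed oriented surface immersed in $M$. Its K\"ahler angle $\alpha$ \cite{CW} is given by
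$$\omega|_\Sigma=\cos\alpha\,d\mu_\Sigma .$$
The surface is symplectic when $\cos\alpha>0$ and holomorphic when $\cos\alpha\equiv1$, and one would like the mean curvature flow to carry surfaces of the first kind to surfaces of the second. When $M$ is K\"ahler-Einstein, the flow keeps $\Sigma$ symplectic and has no type I singularities (Chen-Tian \cite{CT}, Chen-Li \cite{CL}, Wang \cite{W}). For positive scalar curvature, Han-Li \cite{HL1} obtained convergence from initial surfaces close to a holomorphic curve.

Now let $M={\bf CP}^2$, with constant holomorphic sectional curvature $k>0$. Han-Li \cite{HL2} proved that each of the conditions
\begin{align}
|A|^2&\leq\tfrac23|H|^2+\tfrac12k, & \cos\alpha&\geq\tfrac{\sqrt{30}}6,\label{C1}\\
|A|^2&\leq\tfrac23|H|^2+\tfrac45k\cos\alpha, & \cos\alpha&\geq\tfrac{251}{265}\label{C2}
\end{align}
is preserved, and implies long time existence and convergence to a holomorphic curve. Han-Li-Yang \cite{HLY} extended (\ref{C1}) to a one-parameter family of conditions, and Zhang \cite{Z} treated ambient metrics of almost constant holomorphic sectional curvature. The proof in \cite{HL2} makes a separate computation for each condition, and divides each into the cases $H\neq0$ and $H=0$. It then obtains a curvature bound growing exponentially in time, and needs a second weighted estimate to make the bound uniform.

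In this paper we give a shorter proof of the whole theorem of \cite{HL2} (Theorem \ref{HL}). We show that {\it the weaker condition
\begin{equation}\label{C}
|A|^2\leq\tfrac23|H|^2+(2\cos\alpha-1)k,\qquad \cos\alpha>\tfrac12
\end{equation}
is preserved, and that under it the flow exists for all time and converges smoothly to a holomorphic curve.} There are two simplifications. First, completing one square bounds the quartic terms in the evolution of $|A|^2-\frac23|H|^2$ at every point, whether or not $H$ vanishes. The resulting inequality shows that (\ref{C1}), (\ref{C2}) and (\ref{C}) are all preserved. Second, a constant multiple of $2\cos\alpha-1$ is a barrier for $|H|$, which gives a curvature bound independent of time in one step. Apart from the general evolution equations and standard regularity theory, we use only the scalar maximum principle.

The quantity $|A|^2-\frac23|H|^2$, and the idea of letting its bound depend on $\cos\alpha$, come from \cite{HL2}, which builds on Huisken \cite{Hu} and Andrews-Baker \cite{AB}. Lemma \ref{grad} is the gradient inequality of \cite{HL2}, of the type introduced in \cite{Ha} and \cite{Hu}; we give a direct proof for surfaces. Lemma \ref{quartic} is a variant of the reaction estimates of \cite{AB} and \cite{HL2}. The special form of these terms for surfaces of codimension two was also used by Baker-Nguyen \cite{BN}. Comparing $H$ with a linear function of $\cos\alpha$ was suggested by Yang \cite[Remark 4.2]{HL2}, there for the time-dependent bound.

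\section{Preliminaries}

Let $F:\Sigma\times[0,T)\to M={\bf CP}^2$ be the maximal solution of $\partial_tF=H$. After rescaling we may take $k=1$, and we do so in all lemmas and proofs. Put
$$L=\frac{\partial}{\partial t}-\Delta,\qquad u=\cos\alpha,\qquad s=\sqrt{1-u^2}.$$
At any point there is an orthonormal frame, with $e_1,e_2$ tangent and positively oriented and $e_3,e_4$ normal, in which
\begin{equation}\label{frame}
\omega_{12}=\omega_{34}=u,\qquad\omega_{13}=-\omega_{24}=s,\qquad\omega_{14}=\omega_{23}=0.
\end{equation}
Indeed, take $e_3=(Je_1-ue_2)/s$ and $e_4=-(Je_2+ue_1)/s$ if $s>0$, and $e_4=uJe_3$ if $s=0$. The indices $i,j,l,m$ are tangential, $\beta,\gamma$ are normal, and repeated indices are summed. Let $h^\beta=(h^\beta_{ij})$ be the components of $A$, and set
\begin{gather*}
R_1=\sum_{\beta,\gamma}\big|[h^\beta,h^\gamma]\big|^2,\qquad
R_2=\sum_{\beta,\gamma}(h^\beta_{ij}h^\gamma_{ij})^2,\qquad
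R_3=\sum_{i,j}(H^\beta h^\beta_{ij})^2,\\
D=\sum_i\big[(h^3_{1i}-h^4_{2i})^2+(h^3_{2i}+h^4_{1i})^2\big]
=|A|^2-2(h^3_{1i}h^4_{2i}-h^3_{2i}h^4_{1i}).
\end{gather*}
Since $H^3=(h^3_{11}-h^4_{21})+(h^3_{22}+h^4_{12})$ and $H^4=(h^3_{21}+h^4_{11})-(h^3_{12}-h^4_{22})$, we have
$$E:=D-\tfrac12|H|^2\geq0 .$$

We quote two standard facts. The first consists of the evolution equations in a K\"ahler surface whose curvature tensor $K$ is parallel (\cite[Proposition 4.1 and \S7]{W}, \cite{CL}, \cite{Sm}). The sign of $K$ is such that $K_{1212}$ is a sectional curvature.

\begin{lemma}\label{general}
Along the mean curvature flow,
\begin{align*}
L|A|^2={}&-2|\nabla A|^2+2R_1+2R_2
-4K_{lijm}h^\beta_{lm}h^\beta_{ij}-4K_{lmim}h^\beta_{lj}h^\beta_{ij}\\
&+8K_{\beta\gamma jm}h^\gamma_{im}h^\beta_{ij}+2K_{\beta m\gamma m}h^\beta_{ij}h^\gamma_{ij},\\
L|H|^2={}&-2|\nabla H|^2+2R_3+2K_{\beta m\gamma m}H^\beta H^\gamma,\\
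Lu={}&uD+(1-u^2)Ric(Je_1,e_2).
\end{align*}
\end{lemma}

The second is the continuation criterion, valid in any compact ambient manifold (\cite[Lemma 5.1]{W}, \cite[Proposition 3.11 and the discussion after it]{Sm}).

\begin{lemma}\label{cont}
If $|A|$ is bounded on $\Sigma\times[0,T)$, then $T=\infty$ and every $|\nabla^nA|$ is bounded on $\Sigma\times[0,\infty)$.
\end{lemma}

The curvature tensor of ${\bf CP}^2$ is (\cite[Chapter IX, \S7]{KN})
$$K_{abcd}=\tfrac14(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+\omega_{ac}\omega_{bd}-\omega_{ad}\omega_{bc}+2\omega_{ab}\omega_{cd}).$$
Thus $Ric=\frac32\overline g$, and (\ref{frame}) gives
\begin{equation}\label{K}
\begin{gathered}
K_{1212}=\tfrac14(3u^2+1),\qquad K_{1234}=\tfrac14(3u^2-1),\\
K_{\beta m\gamma m}=\tfrac14(5-3u^2)\delta_{\beta\gamma},\qquad
\sum_{\beta,i}(K_{\beta mim})^2=\tfrac98u^2(1-u^2).
\end{gathered}
\end{equation}
In the equation for $|A|^2$, the first two terms containing $K$ add up to $-4K_{1212}(2|A|^2-|H|^2)$. The third equals
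$$8K_{1234}(|A|^2-D)=4K_{1234}(2|A|^2-|H|^2-2E).$$
So Lemma \ref{general} becomes
\begin{align}
L|A|^2={}&-2|\nabla A|^2+2R_1+2R_2+\tfrac12(5-3u^2)|A|^2\label{eA}\\
&-2(2|A|^2-|H|^2)-2(3u^2-1)E,\notag\\
L|H|^2={}&-2|\nabla H|^2+2R_3+\tfrac12(5-3u^2)|H|^2,\label{eH}\\
Lu={}&u\big(\tfrac12|H|^2+E+\tfrac32(1-u^2)\big).\label{eu}
\end{align}
By (\ref{eu}) and the maximum principle, every positive lower bound for $u$ is preserved.

\section{Pinching estimate}

Write $\mathring A=A-\frac12g\otimes H$ for the trace-free part of $A$, and put
$$P=|A|^2-\tfrac23|H|^2=|\mathring A|^2-\tfrac16|H|^2 .$$
The gradient terms and the quartic terms in $LP$ are each estimated by completing a square.

\begin{lemma}\label{grad}
$|\nabla A|^2-\frac23|\nabla H|^2\geq-\frac94u^2(1-u^2)$.
\end{lemma}

\begin{proof}
Let $p_i=(\nabla_i\mathring A)_{11}=-(\nabla_i\mathring A)_{22}$ and $q_i=(\nabla_i\mathring A)_{12}$. Then
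$$|\operatorname{div}\mathring A|^2=|p_1+q_2|^2+|q_1-p_2|^2\leq2\sum_i(|p_i|^2+|q_i|^2)=|\nabla\mathring A|^2 .$$
The Codazzi equation gives $\operatorname{div}\mathring A=\frac12\nabla H+w$, where $w^\beta_i$ is $K_{\beta mim}$ up to sign. As $|\nabla A|^2=|\nabla\mathring A|^2+\frac12|\nabla H|^2$, we get
\begin{align*}
|\nabla A|^2-\tfrac23|\nabla H|^2&\geq|\tfrac12\nabla H+w|^2-\tfrac16|\nabla H|^2\\
&=\tfrac1{12}|\nabla H+6w|^2-2|w|^2 .
\end{align*}
Finally $|w|^2=\frac98u^2(1-u^2)$ by (\ref{K}).
\end{proof}

\begin{lemma}\label{quartic}
$2R_1+2R_2-\frac43R_3\leq3P^2+\frac43P|H|^2$.
\end{lemma}

\begin{proof}
Let $x\geq y$ be the eigenvalues of the $2\times2$ matrix $S^{\beta\gamma}=\mathring h^\beta_{ij}\mathring h^\gamma_{ij}$, so that $P=x+y-\frac16|H|^2$. Trace-free symmetric $2\times2$ matrices satisfy $|[X,Y]|^2=2(|X|^2|Y|^2-\langle X,Y\rangle^2)$, so $R_1=4\det S=4xy$. Since $h^\beta_{ij}h^\gamma_{ij}=S^{\beta\gamma}+\frac12H^\beta H^\gamma$, we also have
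$$R_2=x^2+y^2+S(H,H)+\tfrac14|H|^4,\qquad R_3=S(H,H)+\tfrac12|H|^4 .$$
Using $S(H,H)\leq x|H|^2$, we obtain
\begin{align*}
2R_1+2R_2-\tfrac43R_3&\leq2x^2+8xy+2y^2+\tfrac23x|H|^2-\tfrac16|H|^4\\
&=3P^2+\tfrac43P|H|^2-\big(x-y-\tfrac16|H|^2\big)^2.\qedhere
\end{align*}
\end{proof}

Subtract $\frac23$ times (\ref{eH}) from (\ref{eA}), and note that $2|A|^2-|H|^2=2P+\frac13|H|^2$. The two lemmas give
\begin{equation}\label{eP}
\begin{split}
LP\leq{}&3P^2-\tfrac32(1+u^2)P+\tfrac92u^2(1-u^2)\\
&+\tfrac23(2P-1)|H|^2-2(3u^2-1)E .
\end{split}
\end{equation}
Now let $\phi=a+bu$, with $a,b$ constant. By (\ref{eP}) and (\ref{eu}),
\begin{equation}\label{eQ}
L(P-\phi)\leq\Psi\cdot(P-\phi)+c_0+c_1|H|^2+c_2E,
\end{equation}
where $\Psi=3(P+\phi)-\frac32(1+u^2)+\frac43|H|^2$ and
\begin{align*}
c_0&=3\phi^2-\tfrac32(1+u^2)\phi+\tfrac32u(3u-b)(1-u^2),\\
c_1&=\tfrac23(2\phi-1)-\tfrac12bu,\qquad c_2=2-6u^2-bu .
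\end{align*}
The function $\Psi$ is bounded on compact time intervals. Hence, by the maximum principle, {\it the inequality $P\leq\phi$ is preserved provided that $c_0,c_1,c_2\leq0$ along the flow.}

\begin{theorem}\label{pinch}
If a closed surface in ${\bf CP}^2$ satisfies (\ref{C}), then it satisfies (\ref{C}) for as long as its mean curvature flow exists.
\end{theorem}

\begin{proof}
We know that $\frac12<u\leq1$ along the flow. For $\phi=2u-1$ we find
$$c_0=\tfrac92\big((2u-1)^2-u^4\big),\qquad c_1=\tfrac53u-2,\qquad c_2=2-2u-6u^2 .$$
Here $c_0\leq0$ because $0<2u-1\leq u^2$. Also $c_1\leq-\frac13$ and $c_2\leq-\frac12$.
\end{proof}

\begin{remark}
The standard conic has Gauss curvature $k/2$, and hence $|A|^2=k$. It gives equality in the first inequality of (\ref{C}), and satisfies neither (\ref{C1}) nor (\ref{C2}).
\end{remark}

\section{Long time existence and convergence}

\begin{theorem}\label{exist}
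If the initial surface satisfies (\ref{C}), then the flow exists for all time and $|A|$ is bounded independently of time.
\end{theorem}

\begin{proof}
Put $v=2u-1$. Then $0<\min_{\Sigma_0}v\leq v\leq u\leq 1$, and (\ref{eu}) gives
$$Lv\geq u|H|^2\geq v|H|^2 .$$
Where $H\neq0$, we apply to (\ref{eH}) the inequalities $|\nabla|H||\leq|\nabla H|$ and $R_3\leq|A|^2|H|^2$, and then Theorem \ref{pinch}. This gives
$$L|H|\leq\big(|A|^2+\tfrac54\big)|H|\leq\big(\tfrac23|H|^2+\tfrac94\big)|H| .$$
Choose a constant $\Lambda$ such that $\Lambda v>\max\{|H|,3\}$ on $\Sigma_0$. Then $\Lambda v>3$ at all times. If there were a first time at which $|H|=\Lambda v$ at some point, then at that point $|H|>3$ and
$$0\leq L(|H|-\Lambda v)\leq\big(\tfrac23|H|^2+\tfrac94\big)|H|-|H|^3=\big(\tfrac94-\tfrac13|H|^2\big)|H|<0,$$
which is absurd. So $|H|<\Lambda v\leq\Lambda$, and $|A|^2\leq\frac23\Lambda^2+1$ by Theorem \ref{pinch}. Lemma \ref{cont} now gives $T=\infty$.
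\end{proof}

\begin{theorem}\label{conv}
If the initial surface satisfies (\ref{C}), then $F(\cdot,t)$ converges in $C^\infty$, as $t\to\infty$, to an immersed holomorphic curve.
\end{theorem}

\begin{proof}
Since $|A|$ is bounded, (\ref{eH}) gives $L|H|^2\leq C_1|H|^2$ for a constant $C_1>0$. Since $u>\frac12$, (\ref{eu}) gives $L(1-u)\leq-\frac14|H|^2-(1-u)$. So $Z=|H|^2+4(C_1+1)(1-u)$ satisfies $LZ\leq-Z$, and therefore
\begin{equation}\label{decay}
|H|^2+(1-u)\leq Ce^{-t}.
\end{equation}

The rest is the usual interpolation argument. Landau's inequality $\sup|f'|^2\leq4\sup|f|\sup|f''|$ on the real line, applied in parallel frames along geodesics of $\Sigma_t$, gives
$$\sup|\nabla^{n+1}H|^2\leq8\sup|\nabla^nH|\,\sup|\nabla^{n+2}H| .$$
The last factor is bounded by Lemma \ref{cont}. By (\ref{decay}) and induction, every $\nabla^nH$ decays exponentially. So do all covariant derivatives of $\partial_tg=-2\langle H,A\rangle$, and hence $g(t)$ converges smoothly to a Riemannian metric $g_\infty$ (as in \cite[\S\S14, 17]{Ha}).

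Embed $M$ isometrically in a Euclidean space. Each derivative of $\partial_tF=H$, in fixed coordinates on $\Sigma$, is a sum of terms consisting of some $\nabla^nH$ times bounded factors. It therefore decays exponentially, and $F(\cdot,t)$ converges smoothly to a map $F_\infty$. This map induces the metric $g_\infty$, so it is an immersion. By (\ref{decay}) it has $\cos\alpha\equiv1$.
\end{proof}

\section{The two earlier pinching estimates}

We now deduce the theorem of \cite{HL2}, including the invariance of its two conditions.

\begin{theorem}[Han-Li]\label{HL}
Let $\Sigma$ be a closed symplectic surface immersed in ${\bf CP}^2$, with holomorphic sectional curvature $k>0$, and suppose that $\Sigma$ satisfies (\ref{C1}) or (\ref{C2}). Then its mean curvature flow exists for all time, satisfies the same condition at every time, and converges smoothly to a holomorphic curve.
\end{theorem}

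\begin{proof}
In both cases $u\geq\frac56$, so $2u-1\geq\frac45u>\frac12$. Thus (\ref{C}) holds, and Theorems \ref{exist} and \ref{conv} give long time existence and convergence.

The lower bounds for $u$ are preserved by (\ref{eu}). For the bounds on $|A|^2$ we use (\ref{eQ}), where $c_2\leq2-6u^2<0$ in both cases. For (\ref{C1}) take $\phi=\frac12$. Then $c_1=0$, and $c_0=\frac34u^2(5-6u^2)\leq0$ because $u^2\geq\frac56$. For (\ref{C2}) take $\phi=\frac45u$. Then $c_1=\frac23(u-1)\leq0$, and
$$c_0=\tfrac{48}{25}u^2-\tfrac{12}5u+\tfrac92u^2(1-u^2)\leq\tfrac92u^2\big(\tfrac{67}{75}-u^2\big)\leq0,$$
because $u\geq u^2$ and $u^2\geq(\frac{251}{265})^2>\frac{67}{75}$.
\end{proof}

\begin{remark}
With $b=2-1/\lambda$, the conditions of \cite{HLY} read $|A|^2\leq\lambda|H|^2+bk$ and $\cos^2\alpha\geq\frac13+b$, where $\frac12<\lambda\leq\frac23$. Since $\frac13+b>\frac14(1+b)^2$ for $0<b\leq\frac12$, they imply (\ref{C}). So Theorems \ref{exist} and \ref{conv} also give long time existence and convergence for that family.
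\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and C. Baker, {\it Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010), 357--395.

\bibitem{BN} C. Baker and H. T. Nguyen, {\it Codimension two surfaces pinched by normal curvature evolving by mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1599--1610.

\bibitem{CL} J. Chen and J. Li, {\it Mean curvature flow of surface in 4-manifolds}, Adv. Math. 163 (2001), 287--309.

\bibitem{CT} J. Chen and G. Tian, {\it Moving symplectic curves in K\"ahler-Einstein surfaces}, Acta Math. Sin. (Engl. Ser.) 16 (2000), 541--548.

\bibitem{CW} S. S. Chern and J. Wolfson, {\it Minimal surfaces by moving frames}, Amer. J. Math. 105 (1983), 59--83.

\bibitem{Ha} R. Hamilton, {\it Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{HL1} X. Han and J. Li, {\it The mean curvature flow approach to the symplectic isotopy problem}, Int. Math. Res. Not. 2005, no. 26, 1611--1620.

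\bibitem{HL2} X. Han and J. Li, {\it Long time existence of the symplectic mean curvature flow}, arXiv:1107.0829.

\bibitem{HLY} X. Han, J. Li and L. Yang, {\it Symplectic mean curvature flow in ${\bf CP}^2$}, Calc. Var. Partial Differential Equations 48 (2013), 111--129.

\bibitem{Hu} G. Huisken, {\it Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. 84 (1986), 463--480.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of Differential Geometry}, Vol. II, Interscience, 1969.

\bibitem{Sm} K. Smoczyk, {\it Mean curvature flow in higher codimension: introduction and survey}, in Global Differential Geometry, Springer, 2012, 231--274; arXiv:1104.3222.

\bibitem{W} M.-T. Wang, {\it Mean curvature flow of surfaces in Einstein four-manifolds}, J. Differential Geom. 57 (2001), 301--338.

\bibitem{Z} S. Zhang, {\it Remarks on symplectic mean curvature flows in K\"ahler surfaces with positive holomorphic sectional curvatures}, arXiv:1507.06806.

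\end{thebibliography}

\end{document}
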